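# From Church to Curry: Conservativity of Implicit Syntax for Extensional Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare Martin-Löf's extensional type theory in its annotated, algebraic form with the same theory written for untyped programs, with Russell universes, subtyping, general recursion and untyped βη-computation. Injectivity of type formers and normalisation both fail for this theory, and the two presentations are not equivalent. We prove that they nevertheless have the same first-order theorems. Such statements may quantify freely over types and families, but may not use equality of types or operators on types, and neither restriction can be dropped. We also prove that, without universes, the unannotated syntax is initial.

## 1 Introduction

A dependent type theory can be written in two styles. In the *explicit* style, every term former carries its types, universes come with decoding and lifting operations, and all equations are typed. This syntax is a generalised algebraic theory [8], so it is initial among its models. In the *implicit* style, terms are untyped programs and a type is simply an element of a universe. Martin-Löf's theory of 1982 [21] is implicit. So is Nuprl [10], which also allows computation on raw terms. Before a categorical model can say anything about an implicit theory, the two styles have to be related. This is one of the tasks raised by Voevodsky's initiality conjecture.

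Coquand and Sterbac [11] recently carried it out for dependent products and cumulative universes with βη-conversion. Their proof rests on injectivity and no-confusion of type formers, and they note that erasing the domain of an abstraction also calls for normalisation. All three properties fail in Martin-Löf's own theory, because of equality reflection. The conclusion fails too. The hypothesis that Nat → Nat equals Nat → Bool is consistent with the explicit rules, but under the implicit rules it makes every numeral a boolean [6, §3.1].

Thus implicit syntax is unsound, in general, for the very theory in which the Russell and Tarski styles were first contrasted [22], and which serves as an internal language for toposes. This paper identifies a large class of statements for which it is sound.

**Related work.** The syntactic method goes back to Streicher [27]. It has been applied to cumulativity by Assaf [2] and in [11], to untyped β-conversion by Siles and Herbelin [26], and to domain-free abstraction in normalising systems by Barthe and Sørensen [5]. Barthe and Coquand [4] showed that erasing domains can change the equational theory when normalisation fails. Carneiro et al. [7] prove injectivity without normalisation, but this cannot help with reflection, where injectivity is false. Salvesen observed that erasure does not reach every judgement of Martin-Löf's polymorphic theory (see [24, Ch. 19]). The correspondence with locally cartesian closed categories, proposed by Seely [25], was established for explicit presentations [17, 9].

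On the semantic side, Allen [1] interprets implicit extensional type theory by relations on programs. Howe [19, 20] adds set-theoretic functions to the programs, using a consistency relation to ensure that a program approximates at most one element of each type. Miquel [23] builds a related model in coherence spaces. These works are the closest to ours, and our compatibility and coherence relations are adapted from Howe's. Their models are particular structures, those of Howe and Miquel being built in classical set theory. They give consistency results, but do not say what an implicit proof yields in the explicit theory or in an arbitrary model. We know of no earlier conservativity theorem of that kind.

**Contributions.** Let $\mathcal T_{\rm ETT}$ be explicit extensional type theory with W-types and cumulative Tarski universes. Let $\mathcal T_{\rm Curry}$ be its fully implicit counterpart, with untyped computation and subtyping.

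1. The two theories prove the same first-order statements (Theorem 6.4). These include higher-order arithmetic and arbitrary alternations of quantifiers over types and families.
2. Every model of $\mathcal T_{\rm ETT}$ interprets $\mathcal T_{\rm Curry}$, giving universe-free types their usual meaning. Implicit proofs about Π, Σ and equality are valid in every locally cartesian closed category (Corollaries 6.5 and 6.6).
3. Conservativity fails with one equation between types, or with one quantifier over type operators (Theorem 7.1).
4. Without universes and untyped computation, erasing all annotations is an isomorphism of theories (Theorem 4.5).

The main argument does not analyse the equality of either theory. We construct, predicatively and inside $\mathcal T_{\rm ETT}$, a graph model of the untyped λ-calculus [13, 3] in which every typed element has a graph. The denotation of a program contains at most one graph of each type. This uniqueness does the work that inversion lemmas do in [11].

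**Structure of this paper.** §2 presents the explicit theory and §3 the implicit ones. §4 treats the universe-free case and is independent of what follows. §5 builds the model, §6 proves conservativity, and §7 gives the counterexamples.

## 2 The Explicit Theory and its First-Order Statements

### 2.1 The annotated presentation

The theory $\mathcal T_{\rm ETT}$ extends the Tarski system of [11] with Σ, W, an empty type $0$, booleans $2$, and identity types with reflection. It has universes $\mathsf U_n$, decodings $T_n$ and lifts $t_m^n$, and every type former has a code in every universe. Decodings and lifts commute strictly with codes. The rules are listed in Appendix A. We write $1$ for $\mathsf{Id}(2,\mathsf{tt},\mathsf{tt})$. Sums and natural numbers are definable [12].

We will often reason informally inside $\mathcal T_{\rm ETT}$, reading propositions as types. Function extensionality is derivable, and witnesses can be extracted from existence statements. We usually leave out decodings and lifts, but we never assume that they are injective.

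Inductive families are definable from W-types [14]. One labels each node of a tree with its index, and keeps the trees on which this labelling equals the one prescribed by the parent nodes. The construction uses only Π, Σ, $\mathsf{Id}$ and W.

### 2.2 First-order statements

Let $\mathcal T_0$ be the fragment of $\mathcal T_{\rm ETT}$ without the universe rules, with one addition. A context may declare a *family* $X:S\to\mathsf U_n$ over a type $S$ of $\mathcal T_0$. The only use of $X$ is to form the type $X(t):=T_n(X\,t)$ for $t:S$, with its congruence rule. A type variable is a family over $1$.

**Definition 2.1.** The *first-order statements* over a context $\Theta$ of $\mathcal T_0$ are the types of $\mathcal T_{\rm ETT}$ generated by
$$P::=S\mid P\to P\mid P\times P\mid \Pi x{:}S.P\mid\Sigma x{:}S.P\mid \Pi X{:}S\to\mathsf U_n.\,P\mid\Sigma X{:}S\to\mathsf U_n.\,P,$$
where each $S$ is a type of $\mathcal T_0$ in $\Theta$ extended by the enclosing quantifiers.

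Examples are the sentences of arithmetic in all finite types, excluded middle for the types of a universe, and the existence of quotients, of free algebras or of a subobject classifier.

## 3 Implicit Syntaxes

### 3.1 Two implicit presentations

The first implicit theory is $\mathcal T_0^{\rm imp}$. It has the rules of $\mathcal T_0$, with all type annotations removed from term formers. In particular, abstractions have no domain and eliminators have no motive.

The second, $\mathcal T_{\rm Curry}$, is much more permissive. Its terms are
$$t::=x\mid\lambda x.t\mid t\,t\mid\mathsf{tt}\mid\mathsf{ff}\mid\mathsf{if}(t,t,t)\mid\mathsf U_n\mid0\mid2\mid Qx{:}t.t\mid\mathsf{Id}(t,t,t),$$
where $Q$ is one of Π, Σ, W. The remaining term formers are abbreviations:
$$\langle s,t\rangle:=\lambda z.\mathsf{if}(z,s,t),\qquad \mathsf{fst}\,p:=p\,\mathsf{tt},\qquad\mathsf{snd}\,p:=p\,\mathsf{ff},$$
$$\mathsf{sup}(s,t):=\langle s,t\rangle,\qquad\mathsf{refl}:=\mathsf{tt},\qquad\mathsf{abort}\,t:=t.$$
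Given a term $d$ with distinguished variables $x,f,g$, we use a fixed-point combinator to define $\mathsf{rec}(d)$ such that
$$\mathsf{rec}(d)\,z\ =_\beta\ d[\,z\,\mathsf{tt}/x,\ z\,\mathsf{ff}/f,\ (\lambda y.\,\mathsf{rec}(d)\,(z\,\mathsf{ff}\,y))/g\,].\tag{1}$$
Here β includes the two reduction rules for $\mathsf{if}$.

Write $s\leadsto t$ if $t$ is obtained from $s$ by β-reductions, β-expansions and η-reductions, at arbitrary positions. *Untyped subtyping* is the least relation $\preceq$ such that:

- $A\preceq A$, and $\mathsf U_m\preceq\mathsf U_n$ for $m\le n$;
- $\Pi x{:}A.B\preceq\Pi x{:}A'.B'$ if $A'\preceq A$ and $B\preceq B'$;
- $\Sigma x{:}A.B\preceq\Sigma x{:}A'.B'$ if $A\preceq A'$ and $B\preceq B'$;
- $A\preceq B$ if $A\leadsto A'$, $B\leadsto B'$ and $A'\preceq B'$.

There is a single judgement $\Gamma\vdash s=t:A$, and $t:A$ stands for $t=t:A$. Contexts and terms need only be well scoped. The rules are given in Figure 1, where $\Gamma$ is omitted and $V$ stands for $\mathrm Wx{:}A.B$.

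| Rule | Premises | Conclusion |
|---|---|---|
| Var | $x{:}A$ is in $\Gamma$ | $x:A$ |
| Sym | $s=t:A$ | $t=s:A$ |
| Trans | $r=s:A$; $\ s=t:A$ | $r=t:A$ |
| Conv | $s=t:A$; $\ A=B:\mathsf U_n$ | $s=t:B$ |
| Comp | $s=t:A$; $\ s\leadsto s'$; $\ t\leadsto t'$; $\ A\leadsto A'$ | $s'=t':A'$ |
| Sub | $s=t:A$; $\ B:\mathsf U_n$; $\ A\preceq B$ | $s=t:B$ |
| Univ | $m<n$ | $\mathsf U_m:\mathsf U_n$ |
| Const | none | $0:\mathsf U_n$, $\ 2:\mathsf U_n$, $\ \mathsf{tt}:2$, $\ \mathsf{ff}:2$ |
| Form | $A=A':\mathsf U_n$; $\ x{:}A\vdash B=B':\mathsf U_n$ | $Qx{:}A.B=Qx{:}A'.B':\mathsf U_n$ |
| FormId | $A=A':\mathsf U_n$; $\ s=s':A$; $\ t=t':A$ | $\mathsf{Id}(A,s,t)=\mathsf{Id}(A',s',t'):\mathsf U_n$ |
| Lam | $A:\mathsf U_n$; $\ x{:}A\vdash s=t:B$ | $\lambda x.s=\lambda x.t:\Pi x{:}A.B$ |
| App | $r=r':\Pi x{:}A.B$; $\ s=s':A$ | $r\,s=r'\,s':B[s]$ |
| Pair | $\Sigma x{:}A.B:\mathsf U_n$; $\ s\,\mathsf{tt}=t\,\mathsf{tt}:A$; $\ s\,\mathsf{ff}=t\,\mathsf{ff}:B[s\,\mathsf{tt}]$ | $s=t:\Sigma x{:}A.B$ |
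| Proj | $s=t:\Sigma x{:}A.B$ | $s\,\mathsf{tt}=t\,\mathsf{tt}:A$, $\ s\,\mathsf{ff}=t\,\mathsf{ff}:B[s\,\mathsf{tt}]$ |
| Sup | $V:\mathsf U_n$; $\ s\,\mathsf{tt}=t\,\mathsf{tt}:A$; $\ s\,\mathsf{ff}=t\,\mathsf{ff}:B[s\,\mathsf{tt}]\to V$ | $s=t:V$ |
| Rec | $s=s':V$; $\ x{:}A,\,f{:}B\to V,\,g{:}\Pi y{:}B.C[f\,y]\vdash d=d':C[\langle x,f\rangle]$ | $\mathsf{rec}(d)\,s=\mathsf{rec}(d')\,s':C[s]$ |
| If | $r=r':2$; $\ s=s':C[\mathsf{tt}]$; $\ t=t':C[\mathsf{ff}]$ | $\mathsf{if}(r,s,t)=\mathsf{if}(r',s',t'):C[r]$ |
| Abort | $r:0$ | $s=t:C$ |
| Refl | $s=t:A$ | $p=q:\mathsf{Id}(A,s,t)$ |
| Reflect | $p:\mathsf{Id}(A,s,t)$ | $s=t:A$ |

*Figure 1. The rules of $\mathcal T_{\rm Curry}$.*

The rule Comp is a form of Nuprl's direct computation. It gives types to terms with untypable subterms, and to recursive programs whose termination is proved by induction. It also makes two terms of the same type equal whenever they have a common untyped βη-reduct. The most implicit system of [11] maps into $\mathcal T_{\rm Curry}$ by dropping the domains of abstractions.

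### 3.2 Erasure

The *erasure* $|\cdot|$ deletes the annotations of term formers, deletes decodings and lifts, and replaces each code by the corresponding type former. It commutes with substitution, and it sends derivations of $\mathcal T_0$ to derivations of $\mathcal T_0^{\rm imp}$ by definition.

**Lemma 3.1.** If $\Gamma\vdash a=b:A$ in $\mathcal T_{\rm ETT}$, then $|\Gamma|\vdash|a|=|b|:|A|$ in $\mathcal T_{\rm Curry}$. If $\Gamma\vdash A=B$, then $|\Gamma|\vdash|A|=|B|:\mathsf U_n$ for all large $n$. The same holds for typing and type formation.

*Proof.* By induction on derivations. Weakening is admissible in $\mathcal T_{\rm Curry}$, and Sub raises levels. Each typing or congruence rule erases to a rule of Figure 1, preceded by Comp in the case of pairs and $\mathsf{sup}$.

A β-equation follows by typing its left-hand side and applying Comp. The η-rule for Π follows from App, Lam and Comp, and the one for Σ from Proj, Pair and Comp. Uniqueness of identity proofs follows from Reflect and Refl. The two sides of an equation about decodings or lifts have the same erasure. ∎

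## 4 Equivalence without Universes

We fix a context $\Theta$ of $\mathcal T_0$ as a signature, and consider contexts that extend it by term variables.

Equality of types in $\mathcal T_0$ is generated by the congruence rules. Hence equal types have the same head and equal components. However, two terms with the same erasure may have subterms of unrelated types, so we need a way to compare elements of different types.

**Definition 4.1.** Let $x:S$ and $x':S'$ in a common context. The type $x\sim x'$ of $\mathcal T_0$ is defined by recursion on the number of type formers in $S$, not counting those inside terms.

| $S$ and $S'$ | $x\sim x'$ |
|---|---|
| $X(t)$ and $X(t')$ | $\mathsf{Id}(\Sigma d.X(d),(t,x),(t',x'))$ |
| $2$ and $2$ | $\mathsf{Id}(2,x,x')$ |
| two Π-types | $\Pi y\,y'.\ y\sim y'\to x\,y\sim x'\,y'$ |
| two Σ-types | $(\mathsf{fst}\,x\sim\mathsf{fst}\,x')\times(\mathsf{snd}\,x\sim\mathsf{snd}\,x')$ |
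| two W-types | the inductive family in which $\mathsf{sup}(a,f)\sim\mathsf{sup}(a',f')$ is generated by $a\sim a'$ and $\Pi y\,y'.\ y\sim y'\to f\,y\sim f'\,y'$ |
| any other pair | $1$ |

We call $x$ and $x'$ *compatible* if this type is inhabited. The definition commutes with substitution, and it respects equality of types by the remark above.

**Lemma 4.2.** For $x,x':S$, the types $x\sim x'$ and $\mathsf{Id}(S,x,x')$ are logically equivalent.

*Proof.* By induction on $S$. The cases $X(t)$ and $2$ are immediate by reflection. Identity types and $0$ have at most one element.

For Π, the induction hypothesis turns $x\sim x'$ into pointwise equality. For Σ, it gives equality of the first components. The second components then have the same type, and the hypothesis applies again. For W, combine these two arguments in an induction on the tree $x$. ∎

**Lemma 4.3.** Let $\Gamma_i\vdash t_i:S_i$ for $i=1,2$, where $\Gamma_1$ and $\Gamma_2$ declare the same variables and $|t_1|=|t_2|$. Let $\sigma_i:\Delta\to\Gamma_i$ be substitutions fixing $\Theta$, with compatible components. Then $t_1\sigma_1$ and $t_2\sigma_2$ are compatible.

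*Proof.* By induction on the common erasure. Each $t_i$ is typed by the rule for its head followed by conversions, and compatibility is invariant under conversion.

Variables are covered by the assumption, and the constants of $\Theta$ by Lemma 4.2. For abstraction, extend $\Delta$ by $y$, $y'$ and a proof of $y\sim y'$, and apply the induction hypothesis to the bodies. For application, pairs, projections and $\mathsf{sup}$, unfold Definition 4.1. The cases $\mathsf{tt}$, $\mathsf{ff}$ and $\mathsf{refl}$ are trivial. For $\mathsf{abort}$, we have an element of $0$.

For $\mathsf{if}$, the two tests are compatible, hence equal. Case analysis on their common value reduces the claim to the induction hypothesis for a branch.

For recursion with step terms $d_1,d_2$, let $r_1,r_2$ be the two recursively defined functions. We prove
$$\Pi w\,w'.\ w\sim w'\to r_1\,w\sim r_2\,w'$$
by induction on $w$. If $\mathsf{sup}(a,f)\sim\mathsf{sup}(a',f')$, then $a\sim a'$ and $f\sim f'$. The inner induction hypothesis gives $r_1\circ f\sim r_2\circ f'$. The outer hypothesis for $d_1,d_2$ then applies. ∎

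**Corollary 4.4 (Coherence).** In $\mathcal T_0$, two terms of the same type with the same erasure are equal. The same holds for two types in the same context, and for two contexts.

*Proof.* For terms, apply Lemma 4.3 to the identity substitutions, and use Lemma 4.2 and reflection. For types and then contexts, use induction, congruence and context conversion. ∎

**Theorem 4.5 (Initiality).** Every derivable judgement of $\mathcal T_0^{\rm imp}$ is the erasure of a derivable judgement of $\mathcal T_0$, unique up to conversion. Hence the two theories have isomorphic term models.

*Proof.* Uniqueness is Corollary 4.4. For existence we use induction on the derivation.

A rule introduces its metavariables in order, each by a premise whose context and type are built from the earlier ones. Lift these premises in the same order. The context and type of each lift have the same erasure as those required by the explicit rule, so Corollary 4.4 lets us convert them. For a premise that is an equation, the same corollary identifies the two lifted sides with the required ones.

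The explicit rule now applies, and its conclusion has the right erasure. Since equations lift as well, erasure is bijective on equivalence classes. ∎

The proof restricts to the fragment with Π, Σ, $\mathsf{Id}$ and a unit type. So unannotated syntax can also be used for the internal language of locally cartesian closed categories [17, 9].

## 5 Untyped Programs inside the Explicit Theory

In this section we work inside $\mathcal T_{\rm ETT}$. Inductions on codes, tokens and trees are internal. Inductions on levels, raw terms and derivations are external, so a lemma about a raw term $t$ is a scheme giving one derivation of $\mathcal T_{\rm ETT}$ for each $t$.

### 5.1 Codes

Definition 4.1 inspects the shape of a type, which is impossible for an element of $\mathsf U_n$. We therefore introduce universes whose elements remember how they were built.

**Definition 5.1.** By recursion on $n$, we define a type $\mathsf C_n$ in $\mathsf U_{n+1}$ and a function $\mathsf{car}:\mathsf C_n\to\mathsf U_n$. We write $\mathsf{El}\,c$ for $T_n(\mathsf{car}\,c)$. The type $\mathsf C_n$ is freely generated by the following constructors, where $a:\mathsf C_n$ and $b:\mathsf{El}\,a\to\mathsf C_n$.

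| Code $c$ | $\mathsf{El}\,c$ |
|---|---|
| $\mathsf{base}_k(X)$, for $k\le n$ and $X:\mathsf U_k$ | $X$ |
| $\mathsf{univ}_k$, for $k<n$ | $\mathsf C_k$ |
| $\mathsf{empty}$, $\mathsf{bool}$ | $0$, $2$ |
| $\mathsf{pi}(a,b)$, $\mathsf{sig}(a,b)$, $\mathsf w(a,b)$ | $Qx{:}\mathsf{El}\,a.\ \mathsf{El}(b\,x)$, for $Q=\Pi,\Sigma,\mathrm W$ respectively |
| $\mathsf{eq}(a,x,y)$, for $x,y:\mathsf{El}\,a$ | $\mathsf{Id}(\mathsf{El}\,a,x,y)$ |

In each line, $\mathsf{car}\,c$ is the evident code in $\mathsf U_n$ of the type on the right.

No induction-recursion is needed (compare [16]). Take the inductive family $\mathsf{Code}_n(X)$, indexed by $X:\mathsf U_n$, with one constructor for each code in the table. Then put $\mathsf C_n:=\Sigma X.\,\mathsf{Code}_n(X)$, and let $\mathsf{car}$ be the first projection.

**Lemma 5.2.** For $m\le n$ there is an injection $\iota:\mathsf C_m\to\mathsf C_n$ that commutes with the constructors and preserves $\mathsf{El}$. These injections compose, and $\iota$ is the identity when $m=n$.

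*Proof.* Define $\iota$ by recursion, together with the equation $\mathsf{car}(\iota c)=t_m^n(\mathsf{car}\,c)$. This equation is preserved because lifts compose and commute with codes, and it implies $\mathsf{El}(\iota c)=\mathsf{El}\,c$.

The other claims follow by induction on codes, since constructors are injective and disjoint. For instance, $\mathsf{pi}(\iota a,\iota\circ b)=\mathsf{pi}(\iota a',\iota\circ b')$ gives $a=a'$, and then $b=b'$ pointwise. ∎

We now fix a level $N$ and put $\mathsf C:=\mathsf C_N$. A derivation is *bounded* if all its levels are below $N$. Every derivation is bounded for large $N$.

The *code translation* sends a type $A$ of $\mathcal T_{\rm ETT}$ to a term $\widehat A:\mathsf C$, a term $a:A$ to a term $\widehat a:\mathsf{El}\,\widehat A$, and a declaration $x:A$ to $x:\mathsf{El}\,\widehat A$. Type formers and their codes go to the corresponding constructors of Definition 5.1, so that $\widehat{\mathsf U_n}=\mathsf{univ}_n$. Decodings and lifts go to $\iota$. Every other term former is translated by itself, with each annotation $A$ replaced by $\mathsf{El}\,\widehat A$.

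**Lemma 5.3.** The code translation sends bounded derivations to derivations.

*Proof.* The translation commutes with substitution. The rules for term formers, including reflection, are preserved because $\mathsf{El}$ sends each constructor to its type former. The equations for decodings and lifts are those of Lemma 5.2. ∎

### 5.2 Tokens and graphs

**Definition 5.4.** An *atom* is a boolean, a code $c:\mathsf C$, or a pair $(c,x)$ with $x:\mathsf{El}\,c$. A *token* is an atom or an arrow $v\mapsto\tau$, where $\tau$ is a token and $v$ is a *bundle*: a family of tokens indexed by a type in $\mathsf U_N$.

Tokens form a W-type in $\mathsf U_{N+1}$. Bundles are closed under unions indexed by types in $\mathsf U_N$. All predicates on tokens below take values in $\mathsf U_{N+1}$.

The *order* is defined inductively. Each atom is below itself, and
$$(v\mapsto\tau)\le(w\mapsto\sigma)\quad\text{if}\quad w\subseteq v\ \text{ and }\ \tau\le\sigma,$$
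where $w\subseteq v$ means that every token of $w$ is below a token of $v$.

*Coherence* is defined by recursion. Two atoms are coherent if they are equal, and an atom and an arrow are always coherent. For arrows,
$$(v\mapsto\tau)\asymp(w\mapsto\sigma)\quad\text{iff}\quad v\asymp w\ \text{ implies }\ \tau\asymp\sigma,$$
where $v\asymp w$ means that every token of $v$ is coherent with every token of $w$.

**Lemma 5.5.** The relation $\le$ is a preorder and $\asymp$ is symmetric. If $\tau\le\tau'$ and $\tau'\asymp\sigma$, then $\tau\asymp\sigma$.

*Proof.* Reflexivity and symmetry are direct inductions, and transitivity is an induction on the middle token.

We prove the last claim by induction on $\sigma$. The only nontrivial case is
$$(v\mapsto\tau_0)\le(v'\mapsto\tau'_0)\asymp(w\mapsto\sigma_0).$$
Suppose $v\asymp w$. Since $v'\subseteq v$, the induction hypothesis for the tokens of $w$ gives $v'\asymp w$. Hence $\tau'_0\asymp\sigma_0$, and the hypothesis for $\sigma_0$ gives $\tau_0\asymp\sigma_0$. ∎

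A *set* is a downward closed predicate on tokens, and two sets are called equal if each is included in the other. We identify a bundle with its downward closure. By Lemma 5.5, this does not affect inclusion or coherence. Application of sets is defined by
$$u\cdot u':=\{\tau\mid (v\mapsto\tau)\in u\text{ for some bundle }v\subseteq u'\}.$$
For bundles $v$ and $w$, let $v\mapsto w$ be the bundle of the tokens $v\mapsto\tau$ with $\tau$ in $w$. Since $u$ is downward closed,
$$(v\mapsto w)\subseteq u\quad\text{iff}\quad w\subseteq u\cdot v.\tag{2}$$

**Definition 5.6.** For $c:\mathsf C$ and $x:\mathsf{El}\,c$, the *graph* $\ulcorner x\urcorner$ is the bundle defined by recursion on $c$ as follows. For W-types there is an inner recursion on the tree, and for $\mathsf{empty}$ there is nothing to define.

| Code $c$ | Graph |
|---|---|
| $\mathsf{base}_k(X)$ | $\ulcorner x\urcorner=\{(c,x)\}$ |
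| $\mathsf{univ}_k$ | $\ulcorner d\urcorner=\{\iota d\}$ |
| $\mathsf{bool}$ | $\ulcorner x\urcorner=\{x\}$ |
| $\mathsf{eq}(a,x,y)$ | $\ulcorner p\urcorner=\emptyset$ |
| $\mathsf{pi}(a,b)$ | $\ulcorner f\urcorner=\bigcup_x(\ulcorner x\urcorner\mapsto\ulcorner f\,x\urcorner)$ |
| $\mathsf{sig}(a,b)$ | $\ulcorner(x,y)\urcorner=(\{\mathsf{tt}\}\mapsto\ulcorner x\urcorner)\cup(\{\mathsf{ff}\}\mapsto\ulcorner y\urcorner)$ |
| $\mathsf w(a,b)$ | $\ulcorner\mathsf{sup}(x,f)\urcorner=(\{\mathsf{tt}\}\mapsto\ulcorner x\urcorner)\cup(\{\mathsf{ff}\}\mapsto\bigcup_y(\ulcorner y\urcorner\mapsto\ulcorner f\,y\urcorner))$ |

**Lemma 5.7 (Separation).** For $x,y:\mathsf{El}\,c$, we have $\ulcorner x\urcorner\asymp\ulcorner y\urcorner$ iff $x=y$.

*Proof.* By induction on $c$. The claim is clear for $\mathsf{base}$, $\mathsf{bool}$, $\mathsf{empty}$ and $\mathsf{eq}$. For $\mathsf{univ}_k$ it is the injectivity of $\iota$.

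For the other cases, note that $(v\mapsto w)\asymp(v'\mapsto w')$ holds iff $v\asymp v'$ implies $w\asymp w'$. So for functions, $\ulcorner f\urcorner\asymp\ulcorner g\urcorner$ says that $\ulcorner x\urcorner\asymp\ulcorner x'\urcorner$ implies $\ulcorner f\,x\urcorner\asymp\ulcorner g\,x'\urcorner$. By the induction hypothesis this is pointwise equality.

Since $\mathsf{tt}$ and $\mathsf{ff}$ are not coherent, two pairs have coherent graphs iff their components do. We apply the hypothesis to the first components and then to the second. For trees, combine these two arguments in an induction on the first tree. ∎

We say that a set $u$ *realises* $x:\mathsf{El}\,c$, and write $u\Vdash x$, if $\ulcorner x\urcorner\subseteq u$. This is monotone in $u$. The next lemma follows directly from (2) and Lemma 5.7.

**Lemma 5.8.**

1. At $\mathsf{pi}(a,b)$, we have $u\Vdash f$ iff $u\cdot\ulcorner x\urcorner\Vdash f\,x$ for all $x$. In that case $u\cdot u'\Vdash f\,x$ whenever $u'\Vdash x$.
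2. At $\mathsf{sig}(a,b)$, we have $u\Vdash(x,y)$ iff $u\cdot\{\mathsf{tt}\}\Vdash x$ and $u\cdot\{\mathsf{ff}\}\Vdash y$.
3. At $\mathsf w(a,b)$, we have $u\Vdash\mathsf{sup}(x,f)$ iff $u\cdot\{\mathsf{tt}\}\Vdash x$ and $u\cdot\{\mathsf{ff}\}\Vdash f$, where $f$ has the code $\mathsf{pi}(b\,x,\lambda y.\,\mathsf w(a,b))$.
4. At $\mathsf{univ}_k$, we have $u\Vdash d$ iff $\iota d\in u$.
5. If $u\asymp u$, then $u$ contains at most one code, and realises at most one element of any given code.

### 5.3 Denotations

An *environment* $\rho$ assigns a set to each variable in scope.

**Definition 5.9.** For each raw term $t$ of $\mathcal T_{\rm Curry}$ we define a set $[\![t]\!]\rho$:
$$\begin{aligned}
[\![x]\!]\rho&=\rho(x)\\
[\![\lambda x.t]\!]\rho&=\{v\mapsto\tau\mid\tau\in[\![t]\!]\rho[x:=v]\}\\
[\![s\,t]\!]\rho&=[\![s]\!]\rho\cdot[\![t]\!]\rho\\
[\![\mathsf{if}(r,s,t)]\!]\rho&=\{\tau\in[\![s]\!]\rho\mid\mathsf{tt}\in[\![r]\!]\rho\}\cup\{\tau\in[\![t]\!]\rho\mid\mathsf{ff}\in[\![r]\!]\rho\}\\
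[\![\Pi x{:}A.B]\!]\rho&=\{\mathsf{pi}(a,b)\mid a\in[\![A]\!]\rho,\ \ b\,e\in[\![B]\!]\rho[x:=\ulcorner e\urcorner]\text{ for all }e:\mathsf{El}\,a\}\\
[\![\mathsf{Id}(A,s,t)]\!]\rho&=\{\mathsf{eq}(a,e,e')\mid a\in[\![A]\!]\rho,\ \ [\![s]\!]\rho\Vdash e,\ \ [\![t]\!]\rho\Vdash e'\}.
\end{aligned}$$
The clauses for Σ and W are the same as for Π, with $\mathsf{sig}$ and $\mathsf w$. The constants $\mathsf{tt},\mathsf{ff},0,2$, and $\mathsf U_n$ for $n<N$, denote the singletons of the corresponding atoms. For $n\ge N$ we put $[\![\mathsf U_n]\!]\rho=\emptyset$.

A simultaneous induction on $t$ shows that $[\![t]\!]\rho$ is downward closed and monotone in $\rho$.

**Lemma 5.10 (Computation).**

1. $[\![t[s/x]]\!]\rho=[\![t]\!]\rho[x:=[\![s]\!]\rho]$.
2. If $\tau\in[\![t]\!]\rho[x:=u]$, then $\tau\in[\![t]\!]\rho[x:=v]$ for some bundle $v\subseteq u$.
3. $[\![\lambda x.t]\!]\rho\cdot u=[\![t]\!]\rho[x:=u]$.
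4. If $s\leadsto t$, then $[\![s]\!]\rho\subseteq[\![t]\!]\rho$.

*Proof.* Item 1 is an induction on $t$.

So is item 2. For the variable $x$ take $v=\{\tau\}$, and for other variables and constants take $v=\emptyset$. In every other clause, the membership of $\tau$ rests on a family of memberships in denotations of subterms. This family is indexed by a type in $\mathsf U_N$, because bundles are indexed by such types and each $\mathsf{El}\,a$ is one. Take the union of the bundles given by the induction hypothesis, and use monotonicity.

In item 3, the inclusion from left to right is monotonicity, and the converse is item 2.

For item 4, each clause is monotone in the denotations of the subterms, so it suffices to consider a step at the root. A β-step preserves the denotation, by items 1 and 3 or by the clause for $\mathsf{if}$. For η, a token $v\mapsto\tau$ of $[\![\lambda x.t\,x]\!]\rho$ satisfies $\tau\in[\![t]\!]\rho\cdot v$, so it belongs to $[\![t]\!]\rho$ by equivalence (2). ∎

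**Lemma 5.11 (Coherence).** If $\rho(x)\asymp\rho'(x)$ for all $x$, then $[\![t]\!]\rho\asymp[\![t]\!]\rho'$.

*Proof.* By induction on $t$. Variables and constants are immediate.

*Abstraction.* Take tokens $v\mapsto\tau$ and $v'\mapsto\tau'$ from the two sides, and suppose $v\asymp v'$. The extended environments are coherent, so $\tau\asymp\tau'$.

*Application.* Let $\tau$ and $\tau'$ come from tokens $v\mapsto\tau$ and $v'\mapsto\tau'$. The hypothesis for the argument gives $v\asymp v'$. The hypothesis for the function then gives $\tau\asymp\tau'$.

*Conditional.* The two denotations of the test are coherent, so one cannot contain $\mathsf{tt}$ while the other contains $\mathsf{ff}$. Both tokens therefore come from the same branch.

*Type formers.* Given $\mathsf{pi}(a,b)$ and $\mathsf{pi}(a',b')$, the hypothesis for $A$ gives $a=a'$. For each $e:\mathsf{El}\,a$ we have $\ulcorner e\urcorner\asymp\ulcorner e\urcorner$, so the hypothesis for $B$ gives $b\,e=b'\,e$. The two codes are therefore equal. The same argument works for Σ and W. For $\mathsf{Id}$, the carriers are equal, and then so are the endpoints by Lemma 5.7. ∎

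We call $\rho$ *coherent* if $\rho(x)\asymp\rho(x)$ for all $x$. In a coherent environment, Lemma 5.8(5) applies to the denotation of every raw term. We refer to this fact as *uniqueness*.

**Lemma 5.12 (Subtyping).** Let $A\preceq B$, let $\rho$ be coherent, and let $c\in[\![A]\!]\rho$ and $d\in[\![B]\!]\rho$. For every $e:\mathsf{El}\,c$ there is $e':\mathsf{El}\,d$ with $\ulcorner e'\urcorner\subseteq\ulcorner e\urcorner$.

*Proof.* By induction on $A\preceq B$. For reflexivity, $c=d$ by uniqueness. For universes, take $e'=\iota e$. The clause for $\leadsto$ follows from Lemma 5.10(4).

For products with codomains $B_0$ and $B_0'$, write $c=\mathsf{pi}(a,b)$ and $d=\mathsf{pi}(a',b')$. Given $p':\mathsf{El}\,a'$, the hypothesis for the domains gives $p:\mathsf{El}\,a$ with $\ulcorner p\urcorner\subseteq\ulcorner p'\urcorner$. In the coherent environment $\rho[x:=\ulcorner p'\urcorner]$, the denotations of $B_0$ and $B_0'$ contain $b\,p$ and $b'\,p'$. The hypothesis for the codomains gives an element $e'\,p'$ with $\ulcorner e'\,p'\urcorner\subseteq\ulcorner e\,p\urcorner$. This defines $e'$, and
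$$(\ulcorner p'\urcorner\mapsto\ulcorner e'\,p'\urcorner)\subseteq(\ulcorner p\urcorner\mapsto\ulcorner e\,p\urcorner)\subseteq\ulcorner e\urcorner.$$

For sums, let $e=(p,q)$. The hypothesis for the first components gives $p'$ with $\ulcorner p'\urcorner\subseteq\ulcorner p\urcorner$. The hypothesis for the second components, in the environment $\rho[x:=\ulcorner p\urcorner]$, gives $q'$ with $\ulcorner q'\urcorner\subseteq\ulcorner q\urcorner$. Take $e'=(p',q')$. ∎

### 5.4 Soundness

We write $\rho\models\Gamma$ if $\rho$ is coherent and, for each $x:A$ in $\Gamma$, the set $\rho(x)$ realises an element of a code in $[\![A]\!]\rho$. By Lemma 5.7, if $\rho\models\Gamma$, $a\in[\![A]\!]\rho$ and $e:\mathsf{El}\,a$, then $\rho[x:=\ulcorner e\urcorner]\models\Gamma,x{:}A$.

**Theorem 5.13.** Suppose that $\Gamma\vdash s=t:A$ has a bounded derivation in $\mathcal T_{\rm Curry}$. Then $\mathcal T_{\rm ETT}$ proves the following: for every $\rho\models\Gamma$, there are a code $c\in[\![A]\!]\rho$ and an element of $\mathsf{El}\,c$ realised by both $[\![s]\!]\rho$ and $[\![t]\!]\rho$.

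*Proof.* By induction on the derivation. We omit $\rho$ when possible. We will repeatedly use a consequence of monotonicity and Lemma 5.10(1):
$$[\![s]\!]\rho\Vdash e\quad\text{implies}\quad[\![B]\!]\rho[x:=\ulcorner e\urcorner]\subseteq[\![B[s/x]]\!]\rho.\tag{3}$$

*Structural rules.* Var and Sym are immediate, and Trans follows from uniqueness. In Conv, the second premise gives a code in both $[\![A]\!]$ and $[\![B]\!]$. By uniqueness it is the code given by the first premise. Comp follows from Lemma 5.10(4). In Sub, the second premise gives a code in $[\![B]\!]$, and Lemma 5.12 applies.

*Formation rules.* Univ and Const are immediate. In Form, the first premise gives $a:\mathsf C_n$ with $\iota a$ in $[\![A]\!]$ and $[\![A']\!]$. For each $e:\mathsf{El}\,a$, the second premise at $\rho[x:=\ulcorner e\urcorner]$ gives $b\,e:\mathsf C_n$, with $\iota(b\,e)$ in the denotations of $B$ and $B'$. Both sides then realise $\mathsf{pi}(a,b)$, $\mathsf{sig}(a,b)$ or $\mathsf w(a,b)$, because $\iota$ commutes with constructors. In FormId, the last two premises give $e,e':\mathsf{El}\,a$ by uniqueness, and both sides realise $\mathsf{eq}(a,e,e')$.

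*Functions.* In Lam, the first premise gives $a\in[\![A]\!]$. For each $e:\mathsf{El}\,a$, the second gives a code $b\,e$ and an element $f\,e$. Then $\mathsf{pi}(a,b)\in[\![\Pi x{:}A.B]\!]$, and both abstractions realise $f$ by Lemmas 5.8(1) and 5.10(3).

In App, the first premise gives an element $f$ of a code $\mathsf{pi}(a,b)$ with $a\in[\![A]\!]$. By uniqueness, the second gives an element $e$ of $a$. Both applications realise $f\,e$, and $b\,e\in[\![B[s]]\!]$ by (3).

*Pairs and trees.* In Pair, the first premise gives a code $\mathsf{sig}(a,b)$. By uniqueness, the second gives $p:\mathsf{El}\,a$. By (3) and uniqueness, the third gives $q:\mathsf{El}(b\,p)$. Both terms realise $(p,q)$ by Lemma 5.8(2). Proj follows from the other direction of that lemma and (3). Sup is proved like Pair, using Lemma 5.8(3) and the code $\mathsf{pi}(b\,p,\lambda y.\,\mathsf w(a,b))$.

*Recursion.* The first premise of Rec gives $\mathsf w(a,b)\in[\![V]\!]$ and a tree realised by $s$ and $s'$. Put $r=[\![\mathsf{rec}(d)]\!]\rho$ and $r'=[\![\mathsf{rec}(d')]\!]\rho$, and let $z$ be the variable of the motive $C$. By induction on a tree $e$, we construct
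$$c_e\in[\![C]\!]\rho[z:=\ulcorner e\urcorner]\quad\text{and}\quad h_e:\mathsf{El}\,c_e\ \text{ realised by }r\cdot\ulcorner e\urcorner\text{ and }r'\cdot\ulcorner e\urcorner.$$
This suffices, by monotonicity and (3).

Let $e=\mathsf{sup}(p,q)$. The induction hypothesis gives an element $k:=\lambda y.\,h_{q\,y}$ of the code $\mathsf{pi}(b\,p,\lambda y.\,c_{q\,y})$. Put
$$\rho':=\rho[x:=\ulcorner p\urcorner,\ f:=\ulcorner q\urcorner,\ g:=\ulcorner k\urcorner].$$
This environment satisfies the context of the second premise. For the variable $g$, this uses $\ulcorner q\,y\urcorner\subseteq\ulcorner q\urcorner\cdot\ulcorner y\urcorner$. The premise gives a code $c_e\in[\![C[\langle x,f\rangle]]\!]\rho'$ and an element $h_e$ realised by $[\![d]\!]\rho'$ and $[\![d']\!]\rho'$.

Unfolding the pair shows that $[\![\langle x,f\rangle]\!]\rho'\subseteq\ulcorner e\urcorner$, so $c_e$ is as required. By (1), the set $r\cdot\ulcorner e\urcorner$ is the denotation of $d$ with three particular sets assigned to $x,f,g$. The first two realise $p$ and $q$ by Lemma 5.8(3). The third realises $k$, because its application to $\ulcorner y\urcorner$ contains $r\cdot\ulcorner q\,y\urcorner$. Hence $r\cdot\ulcorner e\urcorner\supseteq[\![d]\!]\rho'$, and likewise for $r'$ and $d'$.

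*Booleans and the empty type.* In If, both tests contain the same boolean. Use the premise for the corresponding branch, and (3). In Abort, the premise gives an element of $0$.

*Equality.* In Refl, the premise gives a code $a$ and an element $e$. The code $\mathsf{eq}(a,e,e)$ belongs to $[\![\mathsf{Id}(A,s,t)]\!]$, and every set realises its element, whose graph is empty. In Reflect, the premise gives an inhabited code $\mathsf{eq}(a,e,e')$ with $a\in[\![A]\!]$, $[\![s]\!]\Vdash e$ and $[\![t]\!]\Vdash e'$. So $e=e'$. ∎

## 6 Semantics and Conservativity for Implicit Syntax

We first show that the code translation factors through erasure. For a context $\Gamma$ of $\mathcal T_{\rm ETT}$, let $\rho_\Gamma$ be the environment, defined in the context $\widehat\Gamma$, that assigns to each variable $x:A$ its graph at the code $\widehat A$.

**Lemma 6.1.** If $\Gamma\vdash A\ \mathsf{type}$ has a bounded derivation, then $\widehat A\in[\![\,|A|\,]\!]\rho_\Gamma$. If $\Gamma\vdash a:A$ has a bounded derivation, then $[\![\,|a|\,]\!]\rho_\Gamma$ realises $\widehat a$ at the code $\widehat A$. In particular, $\rho_\Gamma\models|\Gamma|$.

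*Proof.* By simultaneous induction on the derivations. Variables hold by definition. In the conversion rule, the two codes are equal by Lemma 5.3.

By Lemma 5.8(4), the claim for $a:\mathsf U_n$ says that $\iota\widehat a\in[\![\,|a|\,]\!]\rho_\Gamma$. This is also the claim for $T_n(a)$ and for the lifts of $a$. For type formers and their codes, the induction hypotheses are exactly the conditions in Definition 5.9.

Abstraction, application, pairs, projections and $\mathsf{sup}$ follow from Lemmas 5.8 and 5.10(3). Booleans realise themselves, and $\mathsf{refl}$ has an empty graph. The case of $\mathsf{abort}$ is vacuous. The conditional follows by case analysis on the translated test.

For a recursor with step $d$, let $h$ be the function defined by the translated recursor, and put $r=[\![\mathsf{rec}(|d|)]\!]\rho_\Gamma$. We show $r\cdot\ulcorner e\urcorner\Vdash h\,e$ by induction on $e=\mathsf{sup}(p,q)$. As in the proof of Theorem 5.13, the set $r\cdot\ulcorner e\urcorner$ contains the denotation of $|d|$ at the graphs of $p$, $q$ and $h\circ q$. By the hypothesis for $d$, this denotation realises $\widehat d[p,q,h\circ q]=h\,e$. ∎

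**Theorem 6.2 (Factorisation).** Let $\Gamma\vdash A\ \mathsf{type}$ in $\mathcal T_{\rm ETT}$ and $|\Gamma|\vdash t:|A|$ in $\mathcal T_{\rm Curry}$, with all derivations bounded. There is a term
$$\widehat\Gamma\vdash t^*:\mathsf{El}\,\widehat A$$
of $\mathcal T_{\rm ETT}$, unique up to conversion, that is provably realised by $[\![t]\!]\rho_\Gamma$. If $s=t:|A|$ in $\mathcal T_{\rm Curry}$, then $s^*=t^*$. If $a:A$ in $\mathcal T_{\rm ETT}$, then $|a|^*=\widehat a$.

*Proof.* Apply Theorem 5.13 to $\rho_\Gamma$. The code it provides is $\widehat A$, by Lemma 6.1 and uniqueness. Let $t^*$ be the element it provides. The remaining claims follow from uniqueness, reflection and Lemma 6.1. ∎

It remains to see that first-order statements cannot distinguish $\mathsf C_n$ from $\mathsf U_n$.

**Lemma 6.3.** Let $\Theta$ be a context of $\mathcal T_0$, and assume all derivations are bounded. There is a substitution $\varepsilon:\widehat\Theta\to\Theta$ such that:

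1. $\mathsf{El}\,\widehat S=S\varepsilon$ and $\widehat s=s\varepsilon$ for all types $S$ and terms $s$ of $\mathcal T_0$ in $\Theta$;
2. $\varepsilon$ has a section;
3. $\mathsf{El}\,\widehat P$ and $P\varepsilon$ are logically equivalent for every first-order statement $P$ over $\Theta$.

*Proof.* We define $\varepsilon$ and prove item 1 by simultaneous induction on derivations in $\mathcal T_0$.

A term variable $x:S$ has type $\mathsf{El}\,\widehat S=S\varepsilon$ in $\widehat\Theta$, and $\varepsilon$ leaves it unchanged. A family $X:S\to\mathsf U_n$ has type $S\varepsilon\to\mathsf C_n$ in $\widehat\Theta$, and $\varepsilon$ replaces it by $\mathsf{car}\circ X$. Then
$$\mathsf{El}\,\widehat{X(s)}=T_n(\mathsf{car}(X\,\widehat s))=X(s)\varepsilon.$$
For the other types, $\mathsf{El}$ commutes with the formers. For terms, each former is translated by itself.

For item 2, we have $\mathsf{car}(\mathsf{base}_n Y)=Y$. So the substitution that replaces each family $X$ by $\mathsf{base}_n\circ X$ is a section of $\varepsilon$.

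Item 3 is an induction on $P$. The case $P=S$ is item 1. Connectives and quantifiers over a type $S$ are immediate. A quantifier over families ranges over $S\varepsilon\to\mathsf C_n$ on one side and over $S\varepsilon\to\mathsf U_n$ on the other. By the induction hypothesis, the first body holds at $X$ iff the second holds at $\mathsf{car}\circ X$. The map $X\mapsto\mathsf{car}\circ X$ has a section, so the universal statements are equivalent, and so are the existential ones. ∎

**Theorem 6.4 (Conservativity).** Let $P$ be a first-order statement over a context $\Theta$ of $\mathcal T_0$. Then $P$ is inhabited in $\mathcal T_{\rm ETT}$ over $\Theta$ if and only if $|P|$ is inhabited in $\mathcal T_{\rm Curry}$ over $|\Theta|$.

In particular, two terms of $\mathcal T_0$ of the same type are equal in $\mathcal T_{\rm ETT}$ if and only if their erasures are equal in $\mathcal T_{\rm Curry}$.

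*Proof.* One direction is Lemma 3.1. Conversely, suppose $|\Theta|\vdash t:|P|$. Choose $N$ above all levels in this derivation and in those of $\Theta$ and $P$.

Theorem 6.2 gives an element of $\mathsf{El}\,\widehat P$ in $\widehat\Theta$. By Lemma 6.3(3), we get an element of $P\varepsilon$. Substituting along the section of $\varepsilon$ gives an element of $P$ in $\Theta$.

For the last claim, take $P$ to be an identity type. ∎

The proof is an explicit transformation of derivations. Since first-order statements are closed under implication, the theorem still holds when the same first-order axioms are added to both theories. This covers excluded middle, the existence of quotients, and impredicativity in the form of a subobject classifier.

**Corollary 6.5 (Semantics).** Let $\mathcal M$ be a model of $\mathcal T_{\rm ETT}$, and fix $N$. Every closed judgement $t:A$ with a bounded derivation in $\mathcal T_{\rm Curry}$ determines a type of $\mathcal M$ and an element of it. These do not depend on the derivation, and equal terms determine equal elements.

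Over a context $\Theta$ of $\mathcal T_0$ interpreted in $\mathcal M$, every $t:|S|$ with $S$ in $\mathcal T_0$ determines an element of the standard interpretation of $S$. The erasure of a term of $\mathcal T_0$ receives its standard value.

*Proof.* Interpret in $\mathcal M$ the code and element given by Theorem 5.13, which are unique. For the second part, interpret $t^*$ along the section of $\varepsilon$, and use Theorem 6.2 and Lemma 6.3(1). ∎

Given Grothendieck universes, presheaf toposes are such models [18]. See [15] for strict cumulative universes in sheaf toposes. Presheaves also let us reach categories that have no universes at all.

**Corollary 6.6.** Let $\Theta\vdash S$ be a type of $\mathcal T_0$, with $\Theta$ and $S$ formed using only families, Π, Σ, $\mathsf{Id}$ and $1$. Interpret $\Theta$ in a small locally cartesian closed category $\mathcal C$. If $|S|$ is inhabited in $\mathcal T_{\rm Curry}$, then the object denoted by $S$ has a global element in $\mathcal C$.

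*Proof.* The Yoneda embedding preserves finite limits and dependent products. So in presheaves on $\mathcal C$, the type $S$ denotes the presheaf represented by its interpretation in $\mathcal C$. Corollary 6.5 gives a global element of this presheaf, and the embedding is full. ∎

## 7 The Limits of Conservativity

Definition 2.1 excludes equality of types and quantification over operators on types. Both exclusions are necessary. The example below adapts the one in [6, §3.1], and the countermodel is the cardinal model of Bauer and Winterhalter (see [28]).

Write $A\triangleleft B$ for the first-order statement that $A$ is a retract of $B$. Consider
$$Q(H):=\Pi D\,A\,B:\mathsf U_0.\ \ D\to H\to A\triangleleft B,$$
where $H$ is one of
$$H_1:=\mathsf{Id}(\mathsf U_0,\ D\to A,\ D\to B),\qquad H_2:=\Pi F:\mathsf U_0\to\mathsf U_1.\ F(D\to A)\to F(D\to B).$$

**Theorem 7.1.** The erasures of $Q(H_1)$ and $Q(H_2)$ are inhabited in $\mathcal T_{\rm Curry}$. Assuming ZFC with infinitely many inaccessible cardinals, neither statement is inhabited in $\mathcal T_{\rm ETT}$.

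*Proof.* The hypothesis $H_2$ implies $H_1$, by taking $F\,X:=\mathsf{Id}(\mathsf U_0,D\to A,X)$. So assume $H_1$ and $d:D$ in $\mathcal T_{\rm Curry}$.

For $a:A$, the term $\lambda z.a$ has type $D\to A$, hence type $D\to B$ by Reflect and Conv. Applying it to $d$ and using Comp gives $a:B$. Symmetrically, every $b:B$ has type $A$. So $\lambda x.x$ has both types $A\to B$ and $B\to A$, which gives the retraction.

For the explicit theory, let $\kappa_0<\kappa_1<\cdots$ be inaccessible. Interpret types as families of cardinals. Interpret each type former by the cardinal of the usual set, and transport its constructors and eliminators along a chosen bijection. Treat $\mathsf U_n$ in the same way, starting from the set of cardinals below $\kappa_n$, with the inclusions as lifts. All choices are made pointwise, so the equations of $\mathcal T_{\rm ETT}$ hold strictly.

Now take $D=\aleph_0$, $A=3$ and $B=2$. The codes of $D\to A$ and $D\to B$ are equal, so $H_1$ and $H_2$ hold. But $3$ is not a retract of $2$. ∎

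## 8 Conclusion and Future Work

For extensional type theory without universes, annotations carry no information. With universes they do, and the implicit syntax proves statements that fail in some models. Every such statement lies outside the first-order language of §2.2. Within that language, one may omit all annotations, use Russell universes and subtyping, and compute with untyped programs, and the conclusion holds in every model of the algebraic theory.

Several questions remain. Our translation uses more universes than the derivation it translates, and we do not know whether conservativity holds level by level. We have not treated the subset, intersection and quotient types of Nuprl as primitive formers. Finally, univalent universes refute reflection, so our theorem does not apply to them directly. An adaptation would need a fibrant replacement for the universe of codes of §5.1.

## A Rules of the Explicit Theory

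The judgements of $\mathcal T_{\rm ETT}$ are context formation, $A\ \mathsf{type}$, $A=B$, $a:A$ and $a=b:A$. There are the usual rules for variables, equivalence and conversion, and a congruence rule for each operation. Every metavariable of a rule has its own typing premise. Weakening, substitution and context conversion are admissible.

Below, $B$ is a type over $x:A$, the motive $C$ is an arbitrary type family, and $V=\mathrm Wx{:}A.B$. Annotations are written as subscripts, and are omitted in equations.

| Type | Introduction | Elimination | Equations |
|---|---|---|---|
| $\Pi x{:}A.B$ | $\lambda_{A,B}\,x.b$ | $\mathsf{app}_{A,B}(f,a):B[a]$ | β and η |
| $\Sigma x{:}A.B$ | $(a,b)_{A,B}$ | $\mathsf{fst}_{A,B}\,p:A$ and $\mathsf{snd}_{A,B}\,p:B[\mathsf{fst}\,p]$ | β and η |
| $V$ | $\mathsf{sup}_{A,B}(a,f)$, for $f:B[a]\to V$ | $\mathsf{rec}_{A,B,C}(d,w):C[w]$ | $\mathsf{rec}(d,\mathsf{sup}(a,f))=d[a,f,\lambda y.\,\mathsf{rec}(d,f\,y)]$ |
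| $2$ | $\mathsf{tt}$, $\mathsf{ff}$ | $\mathsf{if}_C(b,s,t):C[b]$ | $\mathsf{if}(\mathsf{tt},s,t)=s$ and $\mathsf{if}(\mathsf{ff},s,t)=t$ |
| $0$ | none | $\mathsf{abort}_C\,e:C[e]$ | none |
| $\mathsf{Id}(A,a,b)$ | $\mathsf{refl}_{A,a}:\mathsf{Id}(A,a,a)$ | from $p:\mathsf{Id}(A,a,b)$ infer $a=b:A$ | $p=\mathsf{refl}$ |

The step term of the recursor is typed by
$$x:A,\ \ f:B\to V,\ \ g:\Pi y{:}B.C[f\,y]\ \vdash\ d:C[\mathsf{sup}(x,f)].$$

Each $\mathsf U_n$ is a type. For $a:\mathsf U_m$ there are a type $T_m(a)$ and lifts $t_m^n(a):\mathsf U_n$ for $m\le n$. The universe $\mathsf U_n$ has codes for $0$, $2$, Π, Σ, W and $\mathsf{Id}$, and for $\mathsf U_m$ when $m<n$.

Decoding sends each code to the corresponding type former applied to the decoded arguments. Lifting sends each code to the corresponding code applied to the lifted arguments. In both cases the endpoints of an identity type are unchanged. Finally,
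$$T_n(t_m^n(a))=T_m(a),\qquad t_n^p(t_m^n(a))=t_m^p(a),\qquad t_n^n(a)=a.$$
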